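\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathsf P}
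\newcommand{\sE}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[AMP for random matrices with arbitrary correlations]{Approximate Message Passing for random matrices with arbitrary correlations: a sharp criterion for Density Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of an Approximate Message Passing (AMP) algorithm behave like Gaussian vectors whose covariances obey the Density Evolution (DE) equations. This has been established one matrix model at a time. Gueddari, Hachem and Najim proved it for sparse matrices in which each entry may be correlated with the transposed entry.

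In this article the $n\times n$ matrix is any sum of independent centered random matrices. The covariance of its $n^2$ entries is arbitrary, it may be sparse and non-Gaussian, and the activation functions are general Lipschitz maps. We identify the Onsager term and the DE equations, and show that their accuracy is governed by the mean $\omega$ of the $n$ largest eigenvalues of this covariance. For delocalized activations, the distance between the iterates and their Gaussian limit is bounded by a power of $\omega$ plus a Lindeberg term. Conversely, an explicit two-step algorithm always makes an error of at least $\omega/\sqrt8$. For matrices of bounded norm with summable covariances and small summands, DE therefore holds if and only if $\omega\to0$. The proof plants the Gaussian trajectory in the matrix and computes a relative entropy.

As an application, the equilibrium of a large Lotka-Volterra system with correlated interactions is described by a nonlinear matrix Dyson equation.
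\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates between a nonlinear map and a multiplication by a large random matrix $W$:
\[
x^t=W h_t(x^0,\dots,x^{t-1})-\{\text{Onsager term}\}.
\]
When the Onsager term is well chosen, the iterates are asymptotically Gaussian. Their covariances then obey a deterministic recursion called Density Evolution (DE), or state evolution. This makes AMP a basic tool for nonlinear problems involving $W$.

For Gaussian matrices whose entries are i.i.d.\ up to symmetry, DE is due to Bolthausen \cite{Bol} and to Bayati and Montanari \cite{BM}. Their conditioning method was extended to block variance profiles \cite{JM}, to activation functions that do not act entrywise \cite{BMN}, and to finite families of matrices \cite{GB}. Reeves \cite{Ree} gave a sharp non-asymptotic version in the form of a coupling. These results cover correlations that can be factored out of the matrix, such as a Kronecker product covariance.

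Independent non-Gaussian entries are treated in \cite{BLM,CL,DK} for entrywise activations, and by Lovig, Wang and Fan \cite{LWF} for activations satisfying a tensor approximability condition. General variance profiles appear in \cite{BHX} and, with sparsity, in \cite{Hac}. Gueddari, Hachem and Najim added a correlation between $W_{ij}$ and $W_{ji}$, first for elliptic matrices \cite{GHN1} and then for sparse matrices with variance and correlation profiles \cite{GHN2}. A separate line of work, which we do not pursue, concerns rotationally invariant matrices and their relatives \cite{Fan,GJKP}.

The article \cite{GHN2} is our starting point. It observes that every new model requires one to find again the Onsager term and the DE equations. For spectral questions, this model-by-model approach is no longer needed. Bandeira, Boedihardjo and van Handel \cite{BBvH} describe the spectrum of any Gaussian matrix whose covariance has small norm, and Brailovskaya and van Handel \cite{BrvH} extend the description to sums of independent matrices. Our purpose is to reach this generality for AMP, and to determine where DE stops being true.

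\subsection{The random matrix model}
Let
\begin{equation}\label{eq:W}
W=Y_1+\dots+Y_N,
\end{equation}
where the $Y_k$ are independent, centered, square integrable real $n\times n$ random matrices. Every centered Gaussian matrix has this form. In the model of \cite{GHN2}, each $Y_k$ carries one pair $(W_{ij},W_{ji})$. The variance and correlation profiles are replaced by two linear maps on $n\times n$ matrices,
\[
\cS(A)=\EE[WAW^\top],\qquad \cV(A)=\EE[WAW].
\]
Let $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_{n^2}$ be the eigenvalues of the covariance matrix of the $n^2$ entries of $W$, and set
\begin{equation}\label{eq:omega}
\omega=\frac{\lambda_1+\dots+\lambda_n}{n}.
\end{equation}
Thus $n\omega$ is the largest variance of an orthogonal projection of $W$ on an $n$-dimensional space of matrices. The number $n$ is natural here, because one AMP step reveals $n$ linear forms in $W$. The parameter used in \cite{BBvH} is $\sqrt{\lambda_1}$, and $\omega\le\lambda_1$.

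\subsection{Density Evolution equations}
Fix integers $T\ge1$ and $q\ge0$, and Lipschitz activation functions $h_t:\RR^{qn}\times(\RR^n)^{t-1}\to\RR^n$ for $t\in[T]$. The first argument carries a random initialization. Deterministic initial vectors and parameters are included in the $h_t$.

\begin{definition}\label{def:de}
Let $Z^0\sim\cN(0,I_{qn})$. The DE vectors $(Z^1,\dots,Z^T)$ form the centered Gaussian family in $\RR^n$, independent of $Z^0$, defined recursively by
\begin{equation}\label{eq:de}
f_t=h_t(Z^0,\dots,Z^{t-1}),\qquad \EE\big[Z^s(Z^t)^\top\big]=\cS\big(\EE[f_sf_t^\top]\big).
\end{equation}
\end{definition}

The recursion is consistent, since it prescribes the covariance that $(Wf_t)_t$ would have if $W$ were independent of the $f_t$. The coordinates of $Z^t$ are in general dependent.

\subsection{Main result (informal)}
The Onsager term has matrix coefficients. It equals
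\[
\sum_{1\le s<t}\cV\Big(\EE\frac{\partial h_t}{\partial x^s}(Z^0,\dots,Z^{t-1})\Big)\,h_s(x^0,\dots,x^{s-1}).
\]
Suppose that $\|W\|$ is bounded, that the summands $Y_k$ are small, and that the vectors $f_t$ are delocalized. If $\omega\to0$, then $W$ and the DE vectors can be coupled so that
\[
\frac1n\sum_{i=1}^n(x^t_i-Z^t_i)^2\xrightarrow[n\to\infty]{\PP}0 .
\]
If $\omega\not\to0$, this already fails for $T=2$. The conclusion describes the joint law of all the coordinates, so it is stronger than the convergence of empirical measures.

\subsection{Motivation from theoretical ecology}
AMP is used in \cite{AHMN,Hac,GHN1} to compute the distribution of the abundances at the equilibrium of a Lotka-Volterra system. The aim stated in \cite{GHN2} is to do the same for structured food webs. In such networks correlations need not be limited to reciprocal pairs. Related species have similar interactions, and the same two species may meet in several habitats. Theorem~\ref{th:lv} describes the equilibrium for such models, in the presence of a deterministic interaction matrix.

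\subsection{Outline of the article}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:noisy} formulates a regularized version of the main theorem, which is proved in Section~\ref{sec:entropy}. Section~\ref{sec:general} removes the regularization, and Section~\ref{sec:lower} proves the lower bound. The Lotka-Volterra theorem is proved in the appendix.

\subsection{Notations}
We write $[T]=\{1,\dots,T\}$, $|a|$ for the Euclidean norm, and $\|a\|_n=|a|/\sqrt n$. For a random vector, $\tn f=(\EE|f|^2/n)^{1/2}$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, $\ip AB=\tr A^\top B$, and $\|A\|_{\infty\to2}=\max\{|Aa|:\|a\|_\infty\le1\}$. The semidefinite order is denoted by $\preceq$. The variance of a random vector or matrix is the sum of the variances of its entries. Relative entropy is denoted by $\KL$.

\section{AMP for random matrices with arbitrary correlations}\label{sec:main}

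\subsection{Assumptions and the AMP recursion}

\begin{assumption}[normalization]\label{a:W}
The matrix $W$ is given by \eqref{eq:W}, with $\|\EE WW^\top\|\le1$ and $\|\EE W^\top W\|\le1$.
\end{assumption}

Any other bound $\sigma^2$ reduces to this one by replacing $(W,h_t)$ with $(W/\sigma,\sigma h_t)$. Under \ref{a:W} we have $\omega\le1$, $\|\cS(A)\|\le\|A\|$ and $\|\cV(A)\|\le\|A\|$.

\begin{assumption}[activation functions]\label{a:h}
Each $h_t$ is $L$-Lipschitz for the Euclidean norms, with $L\ge1$.
\end{assumption}

\begin{definition}\label{def:amp}
For $1\le s<t\le T$, choose matrices $D_{ts}$ with $\|D_{ts}\|\le L$ such that $f_t-\sum_{s<t}D_{ts}Z^s$ is uncorrelated with $Z^1,\dots,Z^{t-1}$. Starting from $x^0\sim\cN(0,I_{qn})$ independent of $W$, the AMP iterates are
\begin{equation}\label{eq:amp}
x^t=Wh_t(x^0,\dots,x^{t-1})-\sum_{1\le s<t}\cV(D_{ts})\,h_s(x^0,\dots,x^{s-1}).
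\end{equation}
A \emph{coupling} is a joint law of $W$ and $(Z^0,\dots,Z^T)$ under which $W$ is independent of $Z^0$. We then take $x^0=Z^0$.
\end{definition}

If the covariance of $(Z^1,\dots,Z^{t-1})$ is invertible, Gaussian integration by parts gives $D_{ts}=\EE\,\partial_sh_t$, where $\partial_sh_t$ is the Jacobian matrix in the variable $x^s$, evaluated at the DE vectors. In general, the expected Jacobian along the support of $(Z^1,\dots,Z^{t-1})$ is an admissible choice. No non-degeneracy assumption is needed.

To measure delocalization, let $\ell(x)=x^3/(1+x)$ for $x\ge0$. This function is convex and increasing. For $M\ge1$ and $\eta>0$, define
\begin{equation}\label{eq:K}
\cK(M,\eta)=\Big\{a\in\RR^n:\ \|\cS(aa^\top)\|\le M^2,\quad \frac1n\sum_{k=1}^N\EE\,\ell(|Y_ka|)\le\eta\Big\}.
\end{equation}
This is a closed convex set containing $0$. The first constraint bounds the covariance of $Wa$. The second is a Lindeberg condition for the sum $Wa=\sum_kY_ka$. An example in the introduction of \cite{LWF} shows that some condition of this kind is needed, even for i.i.d.\ entries.

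\begin{remark}[Gaussian matrices]\label{rk:gauss}
If $W$ is Gaussian, the second constraint can be dropped, whatever $\eta>0$. Indeed, write $W$ as a sum of $N$ independent copies of $W/\sqrt N$. Under the first constraint, $\sum_k\EE\ell(|Y_ka|)\le N^{-1/2}\EE|Wa|^3\le CN^{-1/2}(nM^2)^{3/2}$, and $N$ is arbitrary.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{th:main}
There are universal constants $c,C>0$ with the following property. Let \ref{a:W} and \ref{a:h} hold. Let $M\ge1$ and $\eta>0$ satisfy $M(\omega+\eta)^c\le1$, and put
\[
\delta=\max_{t\in[T]}\Big(\frac1n\EE\dist\big(f_t,\cK(M,\eta)\big)^2\Big)^{1/2}.
\]
Then there is a coupling such that, for every $B\ge1$,
\[
\sum_{t=1}^T\tn{(x^t-Z^t)\one_{\|W\|\le B}}\ \le\ (2LB)^{CT}\big(\delta+M(\omega+\eta)^c\big).
\]
\end{theorem}

The quantity $\delta$ is computed from the DE vectors, and no a priori information on the iterates is required. The next theorem shows that $\omega$ has to be small.

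\begin{theorem}\label{th:lower}
Let \ref{a:W} hold. Take $T=q=2$, $x^0=(g_1,g_2)$, $h_1=g_1$, $h_2=g_2$ and $D_{21}=0$. Then every coupling satisfies
\[
\tn{x^1-Z^1}^2+\tn{x^2-Z^2}^2\ \ge\ \omega^2/8 .
\]
\end{theorem}

Now let $n\to\infty$ with $T,L,q$ fixed. We say that \emph{DE holds} if there are couplings under which $\|x^t-Z^t\|_n\to0$ in probability for all $t\in[T]$.

\begin{assumption}[summable covariances]\label{a:sum}
The sequence $\|W\|$ is tight, and
\[
\sup_n\max_i\sum_{j,k,l}|\Cov(W_{ij},W_{kl})|<\infty .
\]
Moreover, either $W$ is Gaussian or $n^{-1}\sum_k\EE\,\ell(\|Y_k\|_{\infty\to2})\to0$.
\end{assumption}

\begin{corollary}[sharp criterion]\label{co:iff}
Under \ref{a:W} and \ref{a:sum}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\omega\to0$.
\item[(ii)] DE holds for all activation functions that satisfy \ref{a:h} and $\sup_n\max_t\|\EE f_t\|_\infty<\infty$.
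\end{enumerate}
\end{corollary}

Without any structure on the covariance we lose a power of $\log n$, as in \cite{BBvH}.

\begin{corollary}[arbitrary Gaussian matrices]\label{co:gauss}
There is a universal constant $C_0$ with the following property. Let $W$ be Gaussian and satisfy \ref{a:W} and $\lambda_1\le(\log n)^{-C_0}$. Then DE holds for all activation functions that satisfy \ref{a:h} and $\sup_n\max_t\|\cS(\EE f_t\,\EE f_t^\top)\|<\infty$.
\end{corollary}

\subsection{Examples}\label{sec:ex}

\subsubsection*{Sparse matrices with dependent groups of entries}
Suppose that each row and each column has $O(K_n)$ entries that are not identically zero, where $K_n\to\infty$, and that $\EE|W_{ij}|^3=O(K_n^{-3/2})$. Partition these entries into independent groups of bounded size. The positions of the entries of a group, and their joint law, are arbitrary. Then $\omega=O(1/K_n)$, the covariances are summable, and the Lindeberg average in \ref{a:sum} is $O(K_n^{-1/2})$. So Corollary~\ref{co:iff} gives DE whenever $\|W\|$ is tight. Since $W$ is a sum of boundedly many matrices with independent entries, tightness holds by \cite{BvH} if the $\sqrt{K_n}W_{ij}$ are uniformly sub-Gaussian and $K_n\ge\log n$.

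\subsubsection*{Variance and correlation profiles}
Take the groups $\{(i,j),(j,i)\}$, and set $s_{ij}=\EE W_{ij}^2$ and $V_{ij}=\EE W_{ij}W_{ji}$. Then
\begin{equation}\label{eq:profile}
\cS(A)_{ii}=\sum_js_{ij}A_{jj},\qquad \cV(\diag a)=\diag(Va).
\end{equation}
For entrywise activations the $D_{ts}$ can be taken diagonal. Hence \eqref{eq:amp} is the recursion of \cite{GHN2}, and the laws of the rows $(Z^1_i,\dots,Z^T_i)$ obey the DE equations of that article. The proof of Corollary~\ref{co:iff} shows that the covariance of $(Z^1,\dots,Z^T)$ has bounded norm, so empirical averages of pseudo-Lipschitz functions concentrate by the Poincar\'e inequality. We recover the main theorem of \cite{GHN2}, with its sparsity condition understood for both rows and columns.

\subsubsection*{Matrices with few parameters}
If the covariance of $W$ has rank at most $Kn$, with $K\ge1$, then $\omega\ge\EE\|W\|_F^2/(Kn)$. Thus the lower bound of Theorem~\ref{th:lower} is of order one for the usual random Toeplitz, Hankel and circulant matrices.

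\subsection{Equilibria of Lotka-Volterra systems}
Let $r\in\RR^n$ and $P\in\RR^{n\times n}$ be deterministic, and consider
\[
\dot x_i=x_i\,(r-Px+Wx)_i,\qquad i\in[n].
\]
Fix $0\le\beta<\alpha$, and assume that
\begin{equation}\label{eq:VL}
P+P^\top\succeq2\alpha I,\qquad \varsigma:=\|\EE(W+W^\top)^2\|^{1/2}\le\beta .
\end{equation}
If $A+A^\top$ is positive definite, write $\mathrm{LCP}(A,y)$ for the unique $x\ge0$ such that $Ax-y\ge0$ and $\ip x{Ax-y}=0$. On the event $\{W+W^\top\preceq2\beta I\}$, every positive trajectory converges to $x^\star=\mathrm{LCP}(P-W,r)$, see \cite[Chapter 3]{Tak}. Outside this event set $x^\star=0$.

Let $\cD=\{D:\|\alpha D-I\|\le1\}$. We shall see that $P-\cV(D)$ has a positive definite symmetric part for $D\in\cD$. Consider the following system in the unknowns $H\succeq0$ and $D\in\cD$:
\begin{equation}\label{eq:dyson}
\begin{gathered}
Z\sim\cN(0,\cS(H)),\qquad X=\mathrm{LCP}\big(P-\cV(D),\,r+Z\big),\\
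\EE XX^\top=H,\qquad \EE XZ^\top=D\,\cS(H).
\end{gathered}
\end{equation}
Without the positivity constraint, $X$ would be affine in $Z$. For invertible $\cS(H)$, the last equation would then be the matrix Dyson equation $D=(P-\cV(D))^{-1}$, see \cite{AEK}.

\begin{theorem}\label{th:lv}
Let \ref{a:W} and \eqref{eq:VL} hold.
\begin{enumerate}
\item[(a)] The system \eqref{eq:dyson} has a solution. The law of $X$ is the same for all solutions, and $\tn X\le\|r\|_n/(\alpha-\beta)$.
\item[(b)] Let $n\to\infty$ with $\alpha,\beta$ fixed, $\|r\|_n$ bounded and $\PP(W+W^\top\preceq2\beta I)\to1$. Assume one of the following:
\begin{enumerate}
\item[(1)] \ref{a:sum} holds, $\omega\to0$, and $\|\EE X\|_\infty$ is bounded;
\item[(2)] $W$ is as in Corollary~\ref{co:gauss}, and $\|\cS(\EE X\,\EE X^\top)\|$ is bounded;
\item[(3)] $W$ is the profile model of Section~\ref{sec:ex}, $\|W\|$ is tight, $P=\alpha I$, and the $r_i$ are positive and uniformly bounded.
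\end{enumerate}
Then $W$ and $X$ can be realized on one probability space so that $\|x^\star-X\|_n\to0$ in probability. Moreover, $\Phi_n(x^\star)-\EE\Phi_n(X)\to0$ in probability for all functions $\Phi_n$ that are $1$-Lipschitz for $\|\cdot\|_n$.
\item[(c)] In case (3), there are $p,d\in\RR_+^n$ such that, with $\xi\sim\cN(0,1)$,
\[
X_i\stackrel{\cL}{=}\frac{(r_i+\sqrt{p_i}\,\xi)_+}{\alpha-(Vd)_i},\qquad
p_i=\sum_js_{ij}\EE X_j^2,\qquad
d_i=\frac{\PP(r_i+\sqrt{p_i}\,\xi>0)}{\alpha-(Vd)_i}.
\]
\end{enumerate}
\end{theorem}

By (a), the condition on $\EE X$ in (1) is automatic when the model is invariant under a transitive group of permutations of the species. The condition in (2) is automatic when $\lambda_1=O(1/n)$, because $\|\cS(aa^\top)\|\le\lambda_1|a|^2$.

\subsection{Open questions}
\begin{enumerate}
\item For Gaussian matrices of bounded norm, can the logarithmic condition in Corollary~\ref{co:gauss} be replaced by $\omega\to0$?
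\item What is the best exponent $c$ in Theorem~\ref{th:main}? We have not optimized it, and for the GOE the rate of \cite{Ree} is better.
\item Theorem~\ref{th:lower} concerns the joint law of the coordinates. Which condition is necessary if one only asks for the convergence of empirical measures, with entrywise activations?
\end{enumerate}

\subsection{Outline of the proof}
We sample the Gaussian trajectory first and build the matrix afterwards. Given $Z$, we slightly tilt the law of each summand, so that the resulting matrix $W'$ almost satisfies the AMP equations along $Z$. The entropy cost of this tilt is of order $n$. Because the AMP equations are triangular, the mutual information between $W'$ and $Z$ equals this cost to leading order. The unconditional law of the tilted summands is therefore within relative entropy $o(n)$ of the true one. We then correct $W'$ into a matrix with exactly the law of $W$, and conclude by the stability of the recursion. All the estimates on activation functions are made under a Gaussian law.

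Several ingredients are classical. Changes of measure for disordered dynamics go back to Ben Arous and Guionnet \cite{BAG}, and the comparison with a planted model is familiar from \cite{ACO}. Our tilt is a discrete Brownian bridge, in the spirit of F\"ollmer's drift \cite{Leh}. The correction is Marton's sequential coupling \cite{Mar}. Adding noise to avoid degenerate covariances is borrowed from \cite{BMN}.

\section{AMP with added noise and delocalized activation functions}\label{sec:noisy}

In this section and the next one, \ref{a:W} and \ref{a:h} hold, $\omega+\eta\le1$, and \emph{each $h_t$ takes its values in $\cK(M,\eta)$}. We fix $\eps\in(0,1]$ and replace \eqref{eq:de} with
\begin{equation}\label{eq:denoise}
\EE\big[Z^s(Z^t)^\top\big]=\cS\big(\EE[f_sf_t^\top]\big)+\eps^2\one_{s=t}I .
\end{equation}
Set $O_t=\sum_{s<t}\cV(\EE\partial_sh_t)f_s$. We stack the vectors indexed by $t\in[T]$ into $Z,f,O\in\RR^d$, where $d=nT$. For an $n\times n$ matrix $A$, put $Af=(Af_1,\dots,Af_T)$. Let $\kappa=2TLM/\eps$. The notation $x\lesssim y$ means $x\le\kappa^Cy$ for a universal constant $C$.

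\begin{proposition}\label{pr:core}
There are a universal constant $C_1$ and a coupling such that
\[
\frac1n\EE|Wf-Z-O|^2\le6T\eps^2+\kappa^{C_1}(\omega+\eta)^{1/3}.
\]
\end{proposition}

The rest of this section contains the Gaussian estimates needed for the proof.

\subsection{Preliminaries}
Diagonalizing the covariance of $W$ gives deterministic matrices $A_1,\dots,A_{n^2}$ such that
\begin{equation}\label{eq:Aj}
\ip{A_j}{A_l}=\lambda_j\one_{j=l},\qquad \EE\,F(W,W)=\sum_jF(A_j,A_j)\quad\text{for every bilinear map }F .
\end{equation}
By \ref{a:W}, both $\sum_jA_jA_j^\top$ and $\sum_jA_j^\top A_j$ are at most $I$. In particular, for all vectors $v_j$,
\begin{equation}\label{eq:row}
\Big|\sum_jA_jv_j\Big|^2\le\sum_j|v_j|^2 .
\end{equation}
If $0\le\pi_j\le1$ and $\sum_j\pi_j\le n$, then $\sum_j\lambda_j\pi_j\le n\omega$. Consequently, for $a\in\cK(M,\eta)$ and for every linear map $\Theta:(\RR^{n\times n},\|\cdot\|_F)\to\RR^n$,
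\begin{equation}\label{eq:kyfan}
\sum_j\lambda_j|A_ja|^2\le M^2n\omega,\qquad \sum_j|\Theta A_j|^2\le\|\Theta\|^2n\omega .
\end{equation}
For the first bound, take $\pi_j=|A_ja|^2/M^2$ and use $\sum_j(A_ja)(A_ja)^\top=\cS(aa^\top)\preceq M^2I$. For the second, take $\pi_j=|\Theta A_j|^2/(\lambda_j\|\Theta\|^2)$ and use that $\Theta$ has rank at most $n$.

For $K\ge1$ and $0<\tau\le1$, the function $\ell$ satisfies
\begin{equation}\label{eq:ell}
\ell(Kx)\le K^3\ell(x),\qquad \ell\Big(\sum_{i=1}^mx_i\Big)\le m^3\sum_{i=1}^m\ell(x_i),\qquad x^2\one_{x>\tau}\le\frac2\tau\,\ell(x).
\end{equation}

Finally, define
\[
\Gamma=\sum_j(A_jf)(A_jf)^\top,\qquad \Sigma=\Cov(Z)=\EE\Gamma+\eps^2I,\qquad u=\Sigma^{-1}Z .
\]
The blocks of $\Gamma\succeq0$ are $\Gamma_{ts}=\cS(f_tf_s^\top)$, so $\|\Gamma\|\le TM^2$. Hence $\|\Sigma\|\lesssim1$ and $\|\Sigma^{-1}\|\lesssim1$. In particular, $f$ and $u$ are functions of a standard Gaussian vector with Lipschitz constants $\lesssim1$.

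\begin{lemma}\label{le:ito}
For every deterministic $n\times n$ matrix $A$,
\[
\EE\ip{Af}u^2=\EE\ip{Af}{\Sigma^{-1}Af},\qquad \EE\,\ell(|\ip{Af}u|)\lesssim\EE\,\ell(|Af|).
\]
Moreover, $\EE\ip u{(\Gamma+\eps^2I)u}=d$.
\end{lemma}

\begin{proof}
Write $\Sigma=GG^\top$ with $G$ block lower triangular. Put $\xi=G^{-1}Z$ and $v=G^{-1}Af$. Then $\xi$ is standard Gaussian and $\ip{Af}u=\sum_t\ip{v_t}{\xi_t}$. The block $v_t$ depends only on $Z^0,\xi_1,\dots,\xi_{t-1}$. The terms of the sum are therefore martingale differences with conditional laws $\cN(0,|v_t|^2)$. This proves the identity. The inequality follows from $|v_t|\le|Af|/\eps$ and \eqref{eq:ell}. Summing the identity over $A=A_j$ gives $\EE\ip u{\Gamma u}=\tr(\Sigma^{-1}\EE\Gamma)$, while $\EE|u|^2=\tr\Sigma^{-1}$. The last claim follows.
\end{proof}

\subsection{Identification of the Onsager term}

\begin{lemma}\label{le:wick}
The vector $\rho=(\Gamma+\eps^2I)u-Z-O$ satisfies $\EE|\rho|^2\lesssim n\omega$.
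\end{lemma}

\begin{proof}
Put $\gamma_j=\ip{A_jf}u$ and $Q_{ts}=\cV(f_tu_s^\top)=\sum_j(A_jf_t)(A_j^\top u_s)^\top$. The trilinear expression $(\Gamma u)_t$ can be written in three ways:
\[
(\Gamma u)_t=\Big(\sum_j\gamma_jA_j\Big)f_t=\sum_s\Gamma_{ts}u_s=\sum_sQ_{ts}f_s .
\]
Integration by parts gives $\EE f_tu_s^\top=\EE\partial_sh_t$, which vanishes for $s\ge t$. Therefore
\[
\rho_t=(\Gamma u)_t-\sum_s(\EE\Gamma_{ts})u_s-\sum_s(\EE Q_{ts})f_s .
\]

\emph{The mean.} The vector field $Z\mapsto A_jf$ has zero divergence, because $f_s$ does not depend on $Z^s$. Hence $\EE[\gamma_jf_t]=\sum_s\EE[\partial_sh_t\,A_jf_s]$. Since $\EE u=0$, we get
\[
\EE\rho_t=\sum_jA_j\,\Theta A_j,\qquad\text{where}\quad \Theta A=\sum_s\EE\big[\partial_sh_t\,A(f_s-\EE f_s)\big].
\]
The Poincar\'e inequality gives $\|\Cov f_s\|\lesssim1$, so $|\Theta A|\lesssim\|A\|_F$. By \eqref{eq:row} and \eqref{eq:kyfan}, $|\EE\rho_t|^2\lesssim n\omega$.

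\emph{The variance.} Let $\nabla$ denote the Jacobian with respect to the underlying standard Gaussian vector. By the product rule,
\[
\nabla\rho_t=\Big(\sum_j\gamma_jA_j\Big)\nabla f_t+\sum_s(\Gamma_{ts}-\EE\Gamma_{ts})\nabla u_s+\sum_s(Q_{ts}-\EE Q_{ts})\nabla f_s .
\]
The Jacobians on the right have spectral norms $\lesssim1$. The Poincar\'e inequality and \eqref{eq:Aj} yield
\begin{equation}\label{eq:varrho}
\Var\rho_t\lesssim\sum_j\lambda_j\EE\gamma_j^2+\sum_s\big(\Var\Gamma_{ts}+\Var Q_{ts}\big).
\end{equation}
The first term is $\lesssim n\omega$ by Lemma~\ref{le:ito} and \eqref{eq:kyfan}.

For the other terms we use the Poincar\'e inequality again. Let $(e_i)$ be the canonical basis and $J$ a set of indices. By orthogonality, for any vectors $v_j$,
\[
\sum_i\Big\|\sum_{j\in J}A_je_iv_j^\top\Big\|_F^2=\sum_{j\in J}\lambda_j|v_j|^2,
\]
and the same holds with $A_j^\top$ in place of $A_j$. Replacing the $e_i$ by the columns of a matrix increases the left side by at most the squared spectral norm of that matrix. Therefore
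\[
\Var\Gamma_{ts}\lesssim\sum_j\lambda_j\EE\big(|A_jf_t|^2+|A_jf_s|^2\big)\lesssim n\omega .
\]
Split $Q_{ts}=Q'+Q''$, where $Q'$ collects the indices $j\le n$. Since $\lambda_j\le\omega$ for $j>n$, the same argument gives
\[
\Var Q''\lesssim\sum_{j>n}\lambda_j\EE\big(|A_jf_t|^2+|A_j^\top u_s|^2\big)\le\omega\,(nM^2+\EE|u_s|^2)\lesssim n\omega .
\]
The matrix with columns $A_jf_t$ has norm at most $M$. Hence
\[
\EE\|Q'\|_F^2\le M^2\sum_{j\le n}\EE|A_j^\top u_s|^2\le M^2\eps^{-2}n\omega .
\]
Inserting these bounds in \eqref{eq:varrho} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{pr:core}: an entropy approach}\label{sec:entropy}

\subsection{The planted matrix}
Set $\tau=(\omega+\eta)^{1/3}/4\le1/4$. Let $\sP_k$ be the law of $Y_k$. We write $\sE_k$ for integration in a matrix variable $Y$ with respect to $\sP_k$, all other variables being frozen. Given $(Z^0,Z)$, define
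\[
b(Y)=Yf,\qquad \bar b=b\,\one_{|b|\le\tau},\qquad S_k=\sE_k[\bar b\bar b^\top],\qquad \Sigma_k=\eps^2I+\sum_{j>k}S_j .
\]
We have $\sE_kb=0$ and $\sum_k\sE_k[bb^\top]=\Gamma$. Thus $\Sigma_N=\eps^2I$ and $\Sigma_0\preceq\Gamma+\eps^2I$. By the Cauchy--Schwarz inequality, any scalar functions $\psi_k$ satisfy
\begin{equation}\label{eq:bessel}
\Big|\sum_k\sE_k[\psi_kb]\Big|^2\le\|\Gamma\|\sum_k\sE_k\psi_k^2 .
\end{equation}
Since each $f_t$ lies in $\cK(M,\eta)$, \eqref{eq:ell} gives
\begin{equation}\label{eq:lind}
\sum_k\sE_k\ell(|b|)\lesssim n\eta .
\end{equation}

We construct matrices $Y'_k$ and vectors $a_k\in\RR^d$ successively, starting from $a_0=u$. At step $k$, define the following functions of $Y$:
\[
p_k=\ip{a_{k-1}}{\bar b},\qquad \chi_k=p_k\one_{|p_k|\le\tau},\qquad \phi_k=\chi_k-\sE_k\chi_k .
\]
Then $\sE_k\phi_k=0$ and $|\phi_k|\le2\tau\le1/2$. Conditionally on $(Z^0,Z,Y'_1,\dots,Y'_{k-1})$, draw $Y'_k$ from $(1+\phi_k)\sP_k$, and set
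\[
\Delta_k=\bar b(Y'_k)-\sE_k[(1+\phi_k)\bar b],\qquad a_k=a_{k-1}-\Sigma_k^{-1}\Delta_k .
\]
The planted matrix is $W'=\sum_kY'_k$.

Given $(Z^0,Z)$, the sequence $(a_k)$ is a martingale. We have $|\Delta_k|\le2\tau$, and the conditional covariance of $\Delta_k$ is at most $(1+2\tau)S_k$. The matrix $U=\Sigma_k^{-1/2}S_k\Sigma_k^{-1/2}$ has norm at most $\tau^2/\eps^2$, and
\[
\Sigma_k^{-1}-\Sigma_{k-1}^{-1}=\Sigma_k^{-1/2}U(I+U)^{-1}\Sigma_k^{-1/2}\succeq(1+\tau^2/\eps^2)^{-1}\Sigma_k^{-1}S_k\Sigma_k^{-1}.
\]
Put $\theta=(1+2\tau)(1+\tau^2/\eps^2)$, so that $\theta-1\lesssim\tau$. We obtain
\begin{equation}\label{eq:cov}
\Cov\big(a_k-a_{k-1}\mid Z^0,Z,Y'_1,\dots,Y'_{k-1}\big)\preceq\theta\,(\Sigma_k^{-1}-\Sigma_{k-1}^{-1}).
\end{equation}
The right side telescopes. In particular,
\begin{equation}\label{eq:aN}
\EE|a_N|^2\le(1+\theta)\,d/\eps^2 .
\end{equation}

\subsection{The planted matrix almost solves the AMP equations}

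\begin{lemma}\label{le:res}
We have $Z+O-W'f=\eps^2a_N-\cE$, where $\EE|\cE|^2\lesssim n\tau^2$.
\end{lemma}

\begin{proof}
Let $\Delta'_k=(b-\bar b)(Y'_k)-\sE_k[(1+\phi_k)(b-\bar b)]$. Since $\sE_kb=0$,
\[
b(Y'_k)=\sE_k[\chi_kb]+\Delta_k+\Delta'_k=S_ka_{k-1}+\Delta_k+\Delta'_k-\sE_k\big[p_k\one_{|p_k|>\tau}\,b\big].
\]
By construction, $S_ka_{k-1}+\Delta_k=\Sigma_{k-1}a_{k-1}-\Sigma_ka_k$. The sum of these terms is $\Sigma_0u-\eps^2a_N$, and
\[
\Sigma_0u=Z+O+\rho-\sum_k\sE_k\big[\ip ub\one_{|b|>\tau}\,b\big].
\]
This proves the identity, with
\[
\cE=\rho+\sum_k\Delta'_k-\sum_k\sE_k[\psi_kb],\qquad \psi_k=p_k\one_{|p_k|>\tau}+\ip ub\one_{|b|>\tau}.
\]
The $\Delta'_k$ are martingale differences. By \eqref{eq:ell} and \eqref{eq:lind},
\[
\EE\Big|\sum_k\Delta'_k\Big|^2\le2\sum_k\EE\,\sE_k\big[|b|^2\one_{|b|>\tau}\big]\lesssim n\eta/\tau .
\]
Next, $\ip ub^2\one_{|b|>\tau}\le\ip ub^2\one_{|\ip ub|>\tau}+|b|^2\one_{|b|>\tau}$ and $|p_k|\le|\ip ub|+|\ip{a_{k-1}-u}{\bar b}|$. By \eqref{eq:ell},
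\[
\tau\,\psi_k^2\lesssim\ell(|b|)+\ell(|\ip ub|)+|\ip{a_{k-1}-u}{\bar b}|^3 .
\]
Fix the variable $Y$. Lemma~\ref{le:ito} gives $\EE\ell(|\ip ub|)\lesssim\EE\ell(|b|)$. Given $(Z^0,Z)$, the martingale $j\mapsto\ip{a_j-u}{\bar b}$ has jumps $\lesssim|\bar b|$. By \eqref{eq:cov}, its predictable quadratic variation is $\lesssim|\bar b|^2$. Burkholder's inequality \cite[Theorem 2.11]{HH} therefore bounds its third absolute moment by a quantity $\lesssim|\bar b|^3\le2\ell(|b|)$. Integrating in $Y$ and using \eqref{eq:lind}, we find
\[
\sum_k\EE\,\sE_k\psi_k^2\lesssim n\eta/\tau .
\]
By \eqref{eq:bessel} and Lemma~\ref{le:wick}, $\EE|\cE|^2\lesssim n(\omega+\eta/\tau)\lesssim n\tau^2$.
\end{proof}

\subsection{The entropy of the planted law}
Let $Y'=(Y'_1,\dots,Y'_N)$ and $\sP=\bigotimes_k\sP_k$. Define
\[
\cH_1=\EE\KL\big(\cL(Y'\mid Z^0,Z)\,\|\,\sP\big),\qquad \cH_0=\EE\KL\big(\cL(Y'\mid Z^0)\,\|\,\sP\big).
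\]
Both are finite, since the densities are bounded. We shall use the inequalities
\begin{equation}\label{eq:xlogx}
\frac{x^2}3\le(1+x)\log(1+x)-x\le\frac{x^2}2\,(1+2|x|),\qquad |x|\le\frac12 .
\end{equation}

\begin{lemma}\label{le:ent}
$\cH_0\lesssim n\tau$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log\det(\Sigma/\eps^2)$, so that $0\le\Lambda\lesssim n$. By the chain rule and \eqref{eq:xlogx},
\begin{equation}\label{eq:H1}
2\cH_1\le(1+4\tau)\sum_k\EE\,\sE_k\phi_k^2\le(1+4\tau)\sum_k\EE\ip{a_{k-1}}{S_ka_{k-1}}.
\end{equation}
Given $(Z^0,Z)$, the vector $a_k$ has mean $u$, and by \eqref{eq:cov} its covariance is at most $\theta(\Sigma_k^{-1}-\Sigma_0^{-1})$. Since $\sum_kS_k+\eps^2I=\Sigma_0$,
\[
\EE\Big[\sum_k\ip{a_{k-1}}{S_ka_{k-1}}+\eps^2|a_N|^2\ \Big|\ Z^0,Z\Big]\le\ip u{\Sigma_0u}+\theta\sum_k\tr(S_k\Sigma_{k-1}^{-1}).
\]
By concavity of $\log\det$, we have $\tr(S_k\Sigma_{k-1}^{-1})\le\log\det\Sigma_{k-1}-\log\det\Sigma_k$. So the last sum is at most $\log\det(\Sigma_0/\eps^2)$. Now use $\Sigma_0\preceq\Gamma+\eps^2I$, Lemma~\ref{le:ito} and Jensen's inequality. This gives
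\begin{equation}\label{eq:cost}
\sum_k\EE\ip{a_{k-1}}{S_ka_{k-1}}+\eps^2\EE|a_N|^2\le d+\theta\Lambda .
\end{equation}

The difference $\cH_1-\cH_0$ is the mutual information of $Z$ and $Y'$ given $Z^0$. To bound it from below, freeze $(Z^0,Y')$ and regard $R=Z+O-W'f$ as a function of $Z$. Its block $R_t$ equals $Z^t$ plus a function of $Z^1,\dots,Z^{t-1}$. Integrating successively in $z^T,\dots,z^1$ shows that
\[
\pi(z)=(2\pi\eps^2)^{-d/2}\exp\big(-|R(z)|^2/2\eps^2\big)
\]
is a probability density on $\RR^d$. Let $\pi_\Sigma$ be the density of $\cN(0,\Sigma)$. The relative entropy of $\cL(Z\mid Z^0,Y')$ with respect to $\pi(z)\,dz$ is non-negative, so
\[
2(\cH_1-\cH_0)\ge2\,\EE\log\frac{\pi(Z)}{\pi_\Sigma(Z)}=d+\Lambda-\eps^{-2}\EE|R|^2 .
\]
By Lemma~\ref{le:res} and \eqref{eq:aN}, $\eps^{-2}\EE|R|^2-\eps^2\EE|a_N|^2\lesssim n\tau$. Together with \eqref{eq:H1} and \eqref{eq:cost}, this yields
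\[
2\cH_0\le\big((1+4\tau)\theta-1\big)(d+\Lambda)+\kappa^Cn\tau\lesssim n\tau .\qedhere
\]
\end{proof}

\subsection{End of proof of Proposition~\ref{pr:core}}
Let $\bar\phi_k(Y)=\EE[\phi_k(Y)\mid Z^0,Y'_1,\dots,Y'_{k-1}]$. Under this conditioning, $Y'_k$ has law $(1+\bar\phi_k)\sP_k$. We have $\sE_k\bar\phi_k=0$ and $|\bar\phi_k|\le2\tau$. The chain rule, \eqref{eq:xlogx} and Lemma~\ref{le:ent} give
\begin{equation}\label{eq:phibar}
\sum_k\EE\,\sE_k\bar\phi_k^2\le3\cH_0\lesssim n\tau .
\end{equation}

Write $\bar\phi_k=\bar\phi_k^+-\bar\phi_k^-$. Using independent randomness for each $k$, define $Y_k$ as follows. With probability $\bar\phi_k^+(Y'_k)/(1+\bar\phi_k(Y'_k))$, draw $Y_k$ from the probability measure proportional to $\bar\phi_k^-\sP_k$. Otherwise put $Y_k=Y'_k$. Given $Z^0$ and $(Y_j,Y'_j)_{j<k}$, the density of $Y_k$ with respect to $\sP_k$ is
\[
1+\bar\phi_k-\bar\phi_k^++\bar\phi_k^-=1 .
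\]
Hence the $Y_k$ are independent with laws $\sP_k$, and they are independent of $Z^0$. Setting $W=\sum_kY_k$ defines a coupling.

Let $\cF_k$ be generated by $Z^0$, $Z$ and $(Y_j,Y'_j)_{j\le k}$. Given $\cF_{k-1}$, the matrix $Y'_k$ has law $(1+\phi_k)\sP_k$. Restricted to the event that a replacement occurs, the conditional laws of $Y'_k$ and $Y_k$ have the respective densities
\[
\mu_k=\frac{1+\phi_k}{1+\bar\phi_k}\,\bar\phi_k^+\le\frac32\,\bar\phi_k^+,\qquad
\nu_k=\frac{\sE_k\mu_k}{\sE_k\bar\phi_k^-}\,\bar\phi_k^-\le\frac32\,\bar\phi_k^-,
\]
with $0/0=0$. The vector $f$ is $\cF_0$-measurable. Therefore
\begin{align*}
\EE\big[(Y_k-Y'_k)f\mid\cF_{k-1}\big]&=\sE_k[(\nu_k-\mu_k)b],\\
\EE\big[|(Y_k-Y'_k)f|^2\mid\cF_{k-1}\big]&\le2\,\sE_k[(\mu_k+\nu_k)|b|^2]\le6\tau\,\sE_k|b|^2 .
\end{align*}
Decompose $(W-W')f$ into its predictable part and its martingale part. By \eqref{eq:bessel} and \eqref{eq:phibar},
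\[
\EE|(W-W')f|^2\lesssim\sum_k\EE\,\sE_k\bar\phi_k^2+\tau\,\EE\tr\Gamma\lesssim n\tau .
\]
Finally, $Wf-Z-O=(W-W')f+\cE-\eps^2a_N$. The proposition follows from Lemma~\ref{le:res} and \eqref{eq:aN}.\qed

\section{AMP with general activation functions}\label{sec:general}

\subsection{Gaussian systems}
To compare two sets of DE equations, we realize them on the same space. The construction is a Gaussian analogue of the decomposition of a semicircular element into creation and annihilation operators.

\begin{definition}
A \emph{Gaussian system} consists of a standard Gaussian vector $\zeta$ and finitely many pairs $(f_s,Z_s)$ of square integrable random vectors in $\RR^n$, with the following properties. The family $(Z_s)$ is centered Gaussian and independent of $\zeta$. Each $f_s$ is a function of $\zeta$ and of this family. Finally, $\EE Z_sZ_t^\top=\cS(\EE f_sf_t^\top)$ for all $s,t$.
\end{definition}

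Let $f$ be a square integrable $\RR^n$-valued function of the system. It can be appended to the system, together with a new Gaussian vector, because the required covariance is positive semidefinite. Choose matrices $D_s$ such that $f-\sum_sD_sZ_s$ is uncorrelated with all the $Z_s$, and set
\[
O(f)=\sum_s\cV(D_s)f_s .
\]
If $f=\sum_sc_sf_s$ with scalars $c_s$, set also $Z(f)=\sum_sc_sZ_s$ and $\WW f=Z(f)+O(f)$.

\begin{lemma}\label{le:sys}
The maps $Z(\cdot)$ and $O(\cdot)$ are well defined and linear, and
\[
\tn{Z(f)}\le\tn f,\qquad \tn{O(f)}\le\tn f,\qquad \EE\ip f{\WW f}\le\varsigma\,\EE|f|^2,
\]
with $\varsigma$ as in \eqref{eq:VL}. If $f$ depends only on $\zeta$ and on a subfamily of the $Z_s$, then $O(f)$ can be computed within this subfamily.
\end{lemma}

\begin{proof}
We have $\EE|Z(f)|^2=\tr\cS(\EE ff^\top)\le\EE|f|^2$. For any matrices $D_s$, put $v_j=\sum_sD_sA_jf_s$. By \eqref{eq:Aj},
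\[
\sum_s\cV(D_s)f_s=\sum_jA_jv_j,\qquad \sum_j\EE|v_j|^2=\EE\Big|\sum_sD_sZ_s\Big|^2 .
\]
By \eqref{eq:row}, $O(f)$ therefore depends only on the orthogonal projection $\sum_sD_sZ_s$ of $f$, and $\EE|O(f)|^2\le\sum_j\EE|v_j|^2\le\EE|f|^2$. In the same way,
\[
\EE\ip f{Z(f)}=\sum_j\EE\ip{v_j}{A_jf},\qquad \EE\ip f{O(f)}=\sum_j\EE\ip{v_j}{A_j^\top f}.
\]
Since $\sum_j|(A_j+A_j^\top)f|^2\le\varsigma^2|f|^2$, the third inequality follows from Cauchy--Schwarz. For the last claim, note that every $Z_s$ is a linear function of the subfamily plus a centered vector independent of $\zeta$ and of the subfamily.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Put $c=1/(6C_1+6)$ and $\eps=M(\omega+\eta)^c\le1$. Let $\Pi$ be the Euclidean projection on $\cK(M,\eta)$. It is $1$-Lipschitz, so the functions $\tilde h_t=\Pi\circ h_t$ satisfy \ref{a:h}.

The pairs $(f_t,Z^t)$ of Definition~\ref{def:de} form a Gaussian system with $\zeta=(Z^0,\zeta^1,\dots,\zeta^T)$, where the $\zeta^t\sim\cN(0,I_n)$ are new independent vectors. Append successively
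\[
\tilde f_t=\tilde h_t(Z^0,\tilde Z^1,\dots,\tilde Z^{t-1}),\qquad\text{and put}\quad \tilde Z^t=Z(\tilde f_t)+\eps\zeta^t .
\]
Then $\tilde Z$ solves \eqref{eq:denoise} for the functions $\tilde h_t$. Integration by parts gives $O(\tilde f_t)=\sum_{s<t}\cV(\EE\partial_s\tilde h_t)\tilde f_s$, and Lemma~\ref{le:sys} gives $O(f_t)=\sum_{s<t}\cV(D_{ts})f_s$. By the same lemma,
\[
\tn{Z^t-\tilde Z^t}\le\eps+\tn{f_t-\tilde f_t}\le\eps+\delta+L\sum_{s<t}\tn{Z^s-\tilde Z^s}.
\]
It follows that $\tn{Z^t-\tilde Z^t}$, $\tn{f_t-\tilde f_t}$ and $\tn{O(f_t)-O(\tilde f_t)}$ are all at most $(1+L)^T(\delta+\eps)$.

Draw $W$ from its conditional law given $(Z^0,\tilde Z)$ under the coupling of Proposition~\ref{pr:core}. Our choice of $c$ gives $\kappa^{C_1}(\omega+\eta)^{1/6}\le(2TL)^{C_1}\eps$. Hence $R_t=Wf_t-Z^t-O(f_t)$ satisfies
\begin{equation}\label{eq:Rt}
\tn{R_t\one_{\|W\|\le B}}\le\big(\sqrt{6T}+(2TL)^{C_1}\big)\eps+(B+2)(1+L)^T(\delta+\eps).
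\end{equation}
Abbreviate $h_t(x^0,\dots,x^{t-1})$ to $h_t(x)$. By \eqref{eq:amp},
\begin{equation}\label{eq:diff}
x^t-Z^t=R_t+W\big(h_t(x)-f_t\big)-\sum_{s<t}\cV(D_{ts})\big(h_s(x)-f_s\big).
\end{equation}
Let $E_t=\sum_{s\le t}|x^s-Z^s|$ and $F_t=\sum_{s\le t}E_s$, so that $|h_t(x)-f_t|\le LE_{t-1}$. On the event $\{\|W\|\le B\}$, \eqref{eq:diff} gives $F_t\le|R_t|+(2+LB+L^2)F_{t-1}$. Thus $E_T\le(2LB)^{2T}\sum_t|R_t|$ on this event, and \eqref{eq:Rt} concludes the proof.\qed

\subsection{Proof of Corollaries~\ref{co:iff} and~\ref{co:gauss}}
Put $m_t=\EE f_t$. Under \ref{a:sum}, bounding the spectral norm by the largest absolute row sum gives $\|\cS(aa^\top)\|\le C\|a\|_\infty^2$. So $\|\cS(m_tm_t^\top)\|$ is bounded in both corollaries.

The vector $f_t$ is a function of a standard Gaussian vector, with Lipschitz constant at most $L_t=L(1+\sum_{s<t}\|\Cov Z^s\|)^{1/2}$. By the Poincar\'e inequality,
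\[
\|\Cov Z^t\|\le\|\cS(m_tm_t^\top)\|+\|\Cov f_t\|\le\|\cS(m_tm_t^\top)\|+L_t^2 .
\]
By induction, $L_t$ and $\|\Cov Z^t\|$ are bounded in $n$. In particular, the coordinates of $f_t-m_t$ have bounded fourth moments.

\emph{Corollary~\ref{co:iff}, (i)$\Rightarrow$(ii).} Fix $K\ge1$. By \ref{a:sum}, \eqref{eq:ell} and Remark~\ref{rk:gauss}, the cube $[-K,K]^n$ is contained in $\cK(M,\eta_n)$ for some $M=O(K)$ and some $\eta_n\to0$. The fourth moment bound gives $\delta=O(1/K)$. Apply Theorem~\ref{th:main}, and let $K$ tend to infinity slowly with $n$. Tightness of $\|W\|$ gives the conclusion.

\emph{Corollary~\ref{co:iff}, (ii)$\Rightarrow$(i).} The activations of Theorem~\ref{th:lower} have $m_t=0$, so DE holds for them. The variables $\|Z^t\|_n^2$ are uniformly integrable, hence $(\|Z^t\|_n^2-\|x^t\|_n^2)_+\to0$ in $L^1$. Since $\EE\|x^t\|_n^2=\EE\|Z^t\|_n^2$, the variables $\|x^t\|_n^2$ are uniformly integrable too. Thus $\tn{x^t-Z^t}\to0$, and Theorem~\ref{th:lower} gives $\omega\to0$.

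\emph{Corollary~\ref{co:gauss}.} By \cite{BBvH}, $\EE\|W\|\le2+C\lambda_1^{1/4}(\log n)^{3/4}$, which is bounded if $C_0\ge3$. Let $\Psi(a)$ be the $n\times n^2$ matrix with columns $A_ja$, so that $\|\Psi(a)\|^2=\|\cS(aa^\top)\|$. For $g\sim\cN(0,I_n)$, the matrices $\EE\Psi(g)\Psi(g)^\top=\cS(I)$ and $\EE\Psi(g)^\top\Psi(g)=\diag(\lambda_j)$ have norm at most $1$. The bound for matrix Gaussian series \cite[Theorem 4.1.1]{Tro} gives $\EE\|\Psi(g)\|\le\sqrt{2\log(n+n^2)}$.

The Maurey--Pisier inequality \cite[Theorem 2.2]{Pis} states that $\EE\|F(\xi)-\EE F(\xi)\|\le\frac\pi2\EE\|\nabla F(\xi)\xi'\|$, for a Lipschitz map $F$ into a finite-dimensional normed space and independent standard Gaussian vectors $\xi,\xi'$. Given $\xi$, the vector $\nabla f_t(\xi)\xi'$ is Gaussian with covariance at most $L_t^2I$. Hence
\[
\EE\|\Psi(f_t-m_t)\|\le\tfrac\pi2L_t\,\EE\|\Psi(g)\|=O(\sqrt{\log n}).
\]
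Take $M=\log n$ and $\eta=1/n$, and use Remark~\ref{rk:gauss}. Then $m_t\in\cK(M,\eta)$ for large $n$, and $\PP(f_t\notin\cK(M,\eta))\to0$. The distance from $f_t$ to this set is at most $|f_t-m_t|$, so $\delta\to0$ by Cauchy--Schwarz. Theorem~\ref{th:main} applies with $C_0=\max(3,2/c)$.\qed

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

Here $x^t=Wg_t$. The vectors $Z^1,Z^2$ are independent of each other and of $Z^0=(g_1,g_2)$, with law $\cN(0,\cS(I))$. The idea is that the first step reveals a part of $W$, which makes the second step partly predictable.

Let $x=(x^1,x^2)$ and $Z=(Z^1,Z^2)$, and let $\zeta=(\zeta^1,\zeta^2)$ be an independent standard Gaussian vector. By joint convexity of relative entropy,
\[
\EE\KL\big(\cL(x+\zeta\mid Z^0)\,\|\,\cL(Z+\zeta)\big)\le\tfrac12\,\EE|x-Z|^2 .
\]
Put $\widehat W=\EE[W\mid g_1,\,Wg_1+\zeta^1]$. The conditional mean of $x^2+\zeta^2$ given $Z^0$ and $x^1+\zeta^1$ is $\widehat Wg_2$. A law with mean $m$ has relative entropy at least $|m|^2/4$ with respect to a centered Gaussian law of covariance at most $2I$. The chain rule therefore gives
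\begin{equation}\label{eq:low}
\EE|x-Z|^2\ge\tfrac12\,\EE|\widehat Wg_2|^2=\tfrac12\,\EE\|\widehat W\|_F^2 .
\end{equation}
Consider the statistics $\gamma_j=\ip{A_jg_1}{Wg_1+\zeta^1}$. Integrating first in $g_1$ and $\zeta^1$, and then using \eqref{eq:Aj} and \ref{a:W}, we find
\begin{gather*}
\EE\big[\ip{\widehat W}{A_j}\gamma_j\big]=\EE\big[\ip W{A_j}\gamma_j\big]=\EE\ip W{A_j}^2=\lambda_j^2,\\
\EE\gamma_j^2\le\EE\ip W{A_j}^2+2\,\EE\|A_j^\top W\|_F^2+\lambda_j\le\lambda_j^2+3\lambda_j .
\end{gather*}
By the Cauchy--Schwarz and Jensen inequalities,
\[
\EE\|\widehat W\|_F^2\ge\sum_{j:\lambda_j>0}\frac{\EE\ip{\widehat W}{A_j}^2}{\lambda_j}\ge\sum_{j\le n}\frac{\lambda_j^2}{\lambda_j+3}\ge\frac{n\omega^2}{\omega+3}\ge\frac{n\omega^2}4 .
\]
Together with \eqref{eq:low}, this proves the theorem.\qed

\appendix

\section{Proof of Theorem~\ref{th:lv}}

For $x\ge0$, let $\cM(x)=\{Px-r-y:\ y\ge0,\ \ip xy=0\}$. If $w\in\cM(x)$ and $w'\in\cM(x')$, then
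\begin{equation}\label{eq:mono}
\ip{w-w'}{x-x'}\ge\alpha|x-x'|^2,\qquad \ip wx\ge\alpha|x|^2-|r|\,|x| .
\end{equation}
The equilibrium is characterized by $Wx^\star\in\cM(x^\star)$.

\subsubsection*{Existence}
A matrix $D$ belongs to $\cD$ if and only if $\ip v{Dv}\ge\frac\alpha2|Dv|^2$ for all $v$. For such a matrix,
\begin{align*}
\ip v{\cV(D)v}&=\EE\ip{(W+W^\top)v}{DWv}-\EE\ip{Wv}{DWv}\\
&\le\frac1{2\alpha}\,\EE|(W+W^\top)v|^2\le\frac\alpha2|v|^2 .
\end{align*}
Hence $F_D(z)=\mathrm{LCP}(P-\cV(D),r+z)$ is well defined. It is the solution $x$ of $z+\cV(D)x\in\cM(x)$. By \eqref{eq:mono},
\[
\ip{z-z'}{F_D(z)-F_D(z')}\ge\frac\alpha2|F_D(z)-F_D(z')|^2 .
\]
So $F_D$ is Lipschitz, and its Jacobian lies in the compact convex set $\cD$ almost everywhere. The inequalities \eqref{eq:mono} also show that $F_D(z)$ is continuous in $(D,z)$ and that $|F_D(z)|\le2(|r|+|z|)/\alpha$.

For $\eps>0$, define a continuous map from $\{H\succeq0\}\times\cD$ to itself by
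\[
\Upsilon(H,D)=\big(\EE XX^\top,\ \EE\nabla F_D(Z)\big),\qquad Z\sim\cN(0,\cS(H)+\eps^2I),\quad X=F_D(Z).
\]
Continuity of the second component follows from $\EE\nabla F_D(Z)=\EE[XZ^\top](\Cov Z)^{-1}$. Suppose that $(H,D)=\theta\,\Upsilon(H,D)$ for some $\theta\in(0,1]$, and write $Z=Z'+\eps\zeta$ with $\zeta$ standard Gaussian and independent of $Z'$. Then $(X,Z')$ is a Gaussian system for the matrix $\sqrt\theta\,W$, and $O(X)=\cV(D)X$ in this system. Thus $\WW X+\eps\zeta\in\cM(X)$. Lemma~\ref{le:sys} and \eqref{eq:mono} give
\begin{equation}\label{eq:apriori}
(\alpha-\beta)\tn X\le\|r\|_n+\eps .
\end{equation}
This bounds $\tr H$ uniformly in $\theta$. The domain of $\Upsilon$ is closed, convex and contains $0$, so Schaefer's theorem provides a fixed point. By \eqref{eq:apriori}, these fixed points have a limit point as $\eps\to0$. It solves \eqref{eq:dyson} and satisfies the bound in (a).

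In case (3), the same argument works with $D$ restricted to diagonal matrices $\diag(d)$. Indeed, by \eqref{eq:profile}, we then have $F_D(z)_i=(r_i+z_i)_+/(\alpha-(Vd)_i)$. This gives the equations in (c). The last of them passes to the limit $\eps\to0$ because $r_i>0$.

\subsubsection*{Approximation by DE vectors, and uniqueness}
Take any solution of \eqref{eq:dyson}. The pair $(X,Z)$ is a Gaussian system with $\WW X\in\cM(X)$. Let $\gamma=(\alpha-\beta)/2$, and let $J(y)=\mathrm{LCP}(I+\gamma P,y+\gamma r)$. Then $J=(I+\gamma\cM)^{-1}$ is $(1+\gamma\alpha)^{-1}$-Lipschitz, and $X=J(X+\gamma\WW X)$. Append to the system the vectors
\[
f_1=c_1,\qquad f_{t+1}=J(f_t+\gamma\WW f_t)+c_{t+1}.
\]
We consider two choices for the deterministic vectors $c_t$. In the \emph{plain} scheme $c_t=0$. In the \emph{recentered} scheme $c_t$ is chosen so that $\EE f_t=\EE X$, which can only decrease $\tn{f_t-X}$. By Lemma~\ref{le:sys},
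\[
\tn{f+\gamma\WW f}^2\le(1+2\gamma\beta+4\gamma^2)\tn f^2=(1+2\gamma\alpha)\tn f^2 .
\]
In both schemes we obtain
\begin{equation}\label{eq:geom}
\tn{f_t-X}\le k^{t-1}\tn X,\qquad k=\frac{\sqrt{1+2\gamma\alpha}}{1+\gamma\alpha}<1 .
\end{equation}
Put $Z^t=Z(f_t)$. By induction and the last claim of Lemma~\ref{le:sys}, we have $f_t=h_t(Z^1,\dots,Z^{t-1})$ and $O(f_t)=\sum_{s<t}\cV(D_{ts})f_s$. Here $h_t$ has a Lipschitz constant that depends only on $t$ and $\gamma$, and the $D_{ts}$ are as in Definition~\ref{def:amp}. Thus the $Z^t$ are the DE vectors of these activation functions. In the plain scheme, the law of $f_t$ does not depend on the chosen solution. By \eqref{eq:geom}, neither does the law of $X$. This completes the proof of (a) and (c).

\subsubsection*{Proof of (b)}
In cases (1) and (2), use the recentered scheme. Since $\EE f_t=\EE X$, DE holds by Corollary~\ref{co:iff} or Corollary~\ref{co:gauss}. In case (3), use the plain scheme. By \eqref{eq:profile} and induction, the $h_t$ act entrywise and $\max_i\EE f_{t,i}^2$ is bounded in $n$. So DE holds by Corollary~\ref{co:iff}.

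In all cases $\|W\|$ is tight. For fixed $T$, \eqref{eq:diff} therefore gives couplings under which $\|Wf_T-\WW f_T\|_n\to0$ in probability. We draw $W$ from its conditional law given $(Z^1,\dots,Z^T)$, so that $W$ and $X$ are defined on the same space. On the event $\{W+W^\top\preceq2\beta I\}$, apply \eqref{eq:mono} to $Wx^\star\in\cM(x^\star)$ and $\WW X\in\cM(X)$. This gives
\[
(\alpha-\beta)|x^\star-X|\le|WX-\WW X|\le\|W\|\,|X-f_T|+|Wf_T-\WW f_T|+|\WW(f_T-X)| .
\]
Let $T$ tend to infinity slowly with $n$. By \eqref{eq:geom} and Lemma~\ref{le:sys}, $\|x^\star-X\|_n\to0$ in probability.

Finally, for fixed $T$, the proof of the corollaries shows that $f_T$ is a function of a standard Gaussian vector with bounded Lipschitz constant. Hence $\Var\Phi_n(f_T)=O(1/n)$. By \eqref{eq:geom}, $\Var\Phi_n(X)\to0$, which proves the last assertion of (b).\qed

\end{document}
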